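\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[left=1in,top=1in,right=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\ce}{\coloneqq}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
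\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tX}{\widetilde{\mathcal X}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\DCox}{D_{\mathrm{Cox}}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title[Cox categories beyond toric varieties]{King's conjecture for Cox categories \\ beyond toric varieties}
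\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Cox category from toric varieties to all varieties of Fano type and compute the morphisms between its line bundles by means of multiplier ideals on the Cox ring. This yields a Bondal--Thomsen collection for every variety of Fano type, which is always strong and exceptional. It generates exactly the kernel of a functor to the singularity category of the Cox ring. Once fractional degrees are allowed, it is full if and only if the variety is toric.
\end{abstract}

\maketitle
\refstepcounter{section}

\noindent
Beilinson's line bundles translate sheaves on $\PP^n$ into linear algebra over the polynomial ring. King conjectured that every smooth projective toric variety likewise has a full strong exceptional collection of line bundles, and this is false \cite{HP06,Efi14}. The conjecture becomes true if one variety is replaced by all the GIT quotients of its Cox ring. Pulling their derived categories back to a common stacky modification produces the \defi{Cox category}, and the following holds \cite[Theorem A]{BBB25}.

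\begin{theorem}[King's conjecture for the toric Cox category]\label{thm:toric}
Let $X$ be a projective \textbf{toric} variety with Cox ring $\CC[x_1,\dots,x_N]$. The classes $d\in \Cl(X)$ lying over the half-open zonotope $\sum_j[0,1)\deg(x_j)$ index a full strong exceptional collection of line bundles in the Cox category of $X$.
\end{theorem}

These line bundles form the \defi{Bondal--Thomsen collection} \cite{Bon06,Tho00}. Berkesch, Erman and Favero \cite{BEF26} recently organized the stacks behind this theorem into a functorial diagram over the whole GKZ fan, with the common modification on top. Cox rings and their GIT quotients exist for every Mori dream space \cite{HK00}, so it is natural to ask what Theorem~\ref{thm:toric} becomes there. Its proof, like the later work on Cox categories known to us (for instance \cite{FSS26,Mal26}), depends on toric combinatorics, and the literal statement does not survive.

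\begin{example}\label{ex:quadric}
The Cox ring of a smooth quadric threefold $X$ has five generators of degree one, and $X$ is the only GIT quotient of full dimension. The zonotope gives $\cO,\cO(-1),\dots,\cO(-4)$. These are not exceptional, because $H^3(X,\cO(-3))\neq 0$. The first three are exceptional, but they cannot generate, because $K_0(X)$ has rank four.
\end{example}

There are therefore two problems: to find the right collection, and to identify what it generates. We solve both by replacing the zonotope with a condition on singularities.

A normal projective variety $X$ over $\CC$ is of \defi{Fano type} if there is an effective $\QQ$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. Smooth Fano varieties and projective toric varieties, simplicial or not, are examples. Let $S$ be the Cox ring of such an $X$, and let $\cX_1,\dots,\cX_k$ be the quotient stacks of its GIT chambers. Choose a smooth stack $\tX$ with birational morphisms $\pi_i\colon\tX\to\cX_i$. We define $\DCox(X)\subseteq D^b(\tX)$ to be the subcategory generated by the $\pi_i^*\Perf(\cX_i)$.\footnote{Section~\ref{sec:roofs} gives the details and shows that the choice of $\tX$ is immaterial.}

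\begin{defn}\label{def:intro}
Let $d\in\Cl(X)$ lie over the effective cone, say in the $i$th chamber. Set $P_d\ce\pi_i^*\cO_{\cX_i}(d)$, and let
\[
\cJ_d\ce \cJ\bigl(\Spec S,\ (S_{\ell d})^{1/\ell}\bigr)\subseteq S \qquad (\ell \text{ sufficiently divisible})
\]
be the asymptotic multiplier ideal of the forms of degree $\ell d$. The \defi{Bondal--Thomsen collection} of $X$ consists of the line bundles $P_d^{-1}$ with $d$ in
\[
\Theta\ce\{d \mid \cJ_d=S\}.
\]
\end{defn}

For toric $X$ this is the collection of Theorem~\ref{thm:toric} (Example~\ref{ex:toric}). For the quadric threefold it is $\cO,\cO(-1),\cO(-2)$ (Example~\ref{ex:box}). Our first result shows that half of Theorem~\ref{thm:toric} needs no toric hypothesis.

\begin{mainthm}\label{thm:A}
Let $X$ be of Fano type.
\begin{enumerate}
\item For all $d,e$ over the effective cone and all $j\in\ZZ$,
\[
\Hom(P_e^{-1},P_d^{-1}[j])\cong\Ext^j_S(\cJ_d,S)_{e-d}.
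\]
\item The set $\Theta$ is finite and contains $0$. The Bondal--Thomsen collection is strong and exceptional, with $\Hom(P_e^{-1},P_d^{-1})=S_{e-d}$.
\item For $d\in\Theta$ and every chamber $i$, the derived pushforward $\pi_{i*}P_d^{-1}$ is $\cO_{\cX_i}(-d)$.
\end{enumerate}
\end{mainthm}

For toric varieties, part (3) is the $\Theta$-Transform Lemma of \cite{BBB25}. Here it follows from local vanishing for multiplier ideals, applied on $\Spec S$ rather than on $X$.

The other half of Theorem~\ref{thm:toric} is governed by the singularities of $S$. Write $\langle\Theta\rangle$ for the subcategory generated by the Bondal--Thomsen collection, and $\Dsg(S)$ for the bounded derived category of finitely generated graded $S$-modules modulo perfect complexes. Each object $\cE$ of the Cox category determines a complex of graded $S$-modules
\[
\Psi(\cE)\ce\bigoplus_d \RHom(P_d^{-1},\cE).
\]

\begin{mainthm}\label{thm:B}
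Let $X$ be of Fano type. There is a semiorthogonal decomposition $\DCox(X)=\langle\cK,\langle\Theta\rangle\rangle$, and $\langle\Theta\rangle$ is exactly the kernel of the functor $\DCox(X)\to\Dsg(S)$ induced by $\Psi$. In particular, the Bondal--Thomsen collection is full if and only if every ideal $\cJ_d$ has finite projective dimension.
\end{mainthm}

When $\Cl(X)=\ZZ$, Orlov \cite{Orl09} proved the stronger statement that $\cK\simeq\Dsg(S)$. Theorem~\ref{thm:B} does not assert an equivalence, but it holds for every class group and any number of chambers. Over a polynomial ring its criterion is automatic. It therefore gives, as a by-product, a short new proof of Theorem~\ref{thm:toric} and of the projective case of the generation theorem of Favero--Huang \cite{FH23} and Hanlon--Hicks--Lazarev \cite{HHL24}. No resolution of the diagonal or mirror symmetry is needed.

Our last result is a converse to Theorem~\ref{thm:toric}. Write $\Cl(X)=T\oplus\ZZ^r$ with $T$ finite. For $m\geq1$, regard $S$ as graded by the larger group $T\oplus\frac1m\ZZ^r$. The same constructions give a category $\DCox^{(m)}(X)$ and a set $\Theta^{(m)}$, and Theorems~\ref{thm:A} and~\ref{thm:B} hold for them too. For toric $X$, this amounts to using $m^r$ translates of the zonotope instead of one.

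\begin{mainthm}\label{thm:C}
Let $X$ be of Fano type with class group of rank $r$, and let $m\geq r$. Then $X$ is toric if and only if $\Theta^{(m)}$ is full in $\DCox^{(m)}(X)$. If the effective cone is spanned by a basis of $\ZZ^r$, the same holds for every $m\geq1$, and in particular for $\DCox(X)$ itself.
\end{mainthm}

This is a characteristic zero counterpart of Achinger's theorem \cite{Ach15}, which recognizes toric varieties by the splitting of the Frobenius pushforwards of all line bundles. We do not prove that $m=1$ suffices for every effective cone; see Remark~\ref{rem:open}.

Several ingredients come from elsewhere. The space $\cY$ of Section~\ref{sec:multiplier} is a stacky form of a construction of Altmann and Hausen \cite{AH06}. Syzygies of multiplier ideals were studied by Lazarsfeld and Lee \cite{LL07}, and Ma and Schwede \cite{MS20} used their projective dimension to detect regularity. The end of the proof of Theorem~\ref{thm:C} follows an argument for contracting homomorphisms from \cite{KL98,AIM06}.

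\subsection*{Outline}
Section~\ref{sec:roofs} constructs the Cox category and the line bundles $P_d$. Section~\ref{sec:multiplier} computes $\Psi(P_d^{-1})$ in terms of $\cJ_d$. Section~\ref{sec:exceptional} proves Theorem~\ref{thm:A} and gives examples. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:generation} and~\ref{sec:toric}.

\section{Stacks, roofs, and the Cox category}\label{sec:roofs}

In this section we define the Cox category for a class of graded rings that contains the Cox rings of varieties of Fano type together with their regradings.

\begin{notation}
We work over $\CC$. Stacks are separated Deligne--Mumford stacks of finite type. A morphism of integral stacks is \defi{birational} if it is an isomorphism over a dense open substack. Pullbacks and pushforwards of complexes are derived. The subcategory \defi{generated} by a set of objects is the smallest thick subcategory containing it.
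\end{notation}

\begin{defn}\label{def:klt}
A \defi{klt graded ring} is a finitely generated domain $S$, graded by a finitely generated abelian group $A$ of rank $r\geq1$, such that:
\begin{enumerate}
\item the degrees of the nonzero homogeneous elements span $A_\RR$;
\item there is a homomorphism $|\cdot|\colon A\to\ZZ$ such that $S$ is generated over $\CC$ by homogeneous elements $s$ with $|\deg s|>0$;
\item $V\ce\Spec S$ is normal and Gorenstein, with rational singularities.
\end{enumerate}
\end{defn}

Gorenstein rational singularities are canonical, hence klt. If $X$ is of Fano type and has positive dimension, its Cox ring is a klt graded ring with $A=\Cl(X)$. Indeed, a small $\QQ$-factorialization has the same Cox ring, which is finitely generated by \cite{BCHM10}. Condition (2) holds for the degree with respect to an ample class. Condition (3) is proved in \cite{GOST15,KO15}, and in \cite{Bra22} when $\Cl(X)$ has torsion. Replacing $A$ by a group that contains it with finite index preserves all three conditions.

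From now on $S$ is a klt graded ring, and $\fm$ is its homogeneous maximal ideal. Let $D(S)$ be the bounded derived category of finitely generated $A$-graded $S$-modules. Since $S$ is Gorenstein, $C\mapsto C^\vee\ce\RHom_S(C,S)$ is a duality of $D(S)$, and it preserves perfect complexes. Let $\Eff\subseteq A_\RR$ be the cone spanned by the degrees of $S$, and let $A_+\subseteq A$ be its preimage. For a cone $\Gamma$ and $d\in A$, we write $d\in\Gamma$ when the image of $d$ lies in $\Gamma$.

The group $G\ce\Hom(A,\CC^*)$ acts on $V$. We recall the standard facts about its GIT quotients \cite{BH06}, \cite[Section 3.1]{ADHL15}. The cone $\Eff$ is the support of a fan with maximal cones $\Gamma_1,\dots,\Gamma_k$, called \defi{chambers}. The semistable locus $U_i\subseteq V$ of $\Gamma_i$ is the union of the sets $\{s\neq0\}$, where $s$ is homogeneous with degree in the interior of $\Gamma_i$. The stack $\cX_i\ce[U_i/G]$ is proper and Deligne--Mumford. If $d\in\Gamma_i$ and $\ell$ is sufficiently divisible, then $S_{\ell d}$ generates $\cO_{\cX_i}(\ell d)$. All the $\cX_i$ have rational singularities, and all contain the dense open substack $\cX_0\ce[(U_1\cap\dots\cap U_k)/G]$.

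\begin{lemma}\label{lem:rational}
If $f\colon\cW\to\cZ$ is a proper birational morphism of integral stacks with rational singularities, then $f_*\cO_\cW=\cO_\cZ$. Hence $f^*$ is fully faithful on perfect complexes.
\end{lemma}
\begin{proof}
The first claim is \'etale local on $\cZ$, so assume that $\cZ=Z$ is an affine variety. Pushforward from $\cW$ to its coarse space $W$ is exact and sends $\cO_\cW$ to $\cO_W$. The space $W$ has rational singularities, being \'etale locally a finite quotient of a variety with rational singularities. A resolution of $W$ is also a resolution of $Z$, so $\cO_W$ pushes forward to $\cO_Z$. The second claim follows from the projection formula.
\end{proof}

\begin{defn}\label{def:roof}
A \defi{roof} is a smooth proper integral stack $\tX$ with the following data:
\begin{enumerate}
\item a dense open substack $\cU\subseteq\tX$, identified with an open substack of $\cX_0$, whose complement is a normal crossing divisor;
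\item morphisms $\pi_i\colon\tX\to\cX_i$ extending the inclusions $\cU\subseteq\cX_i$.
\end{enumerate}
The \defi{Cox category} $\DCox\subseteq D^b(\tX)$ is generated by $\pi_1^*\Perf(\cX_1),\dots,\pi_k^*\Perf(\cX_k)$.
\end{defn}

Roofs exist. The diagonal morphism $\cX_0\to\prod_i\cX_i$ is representable, separated and quasi-finite. By Zariski's main theorem \cite[Th\'eor\`eme 16.5]{LMB00}, it is a dense open immersion followed by a finite morphism. A log resolution of the intermediate stack is a roof. Here and below we use resolutions that commute with smooth morphisms \cite{Kol07}, so that they apply to stacks and respect group actions.

The same construction shows that any two roofs are dominated by a third. By Lemma~\ref{lem:rational}, $\DCox$ does not depend on the roof and contains a copy of each $\Perf(\cX_i)$. For toric Cox rings it is the category of \cite{BBB25}. We fix a roof for the rest of the paper.

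\begin{lemma}\label{lem:P}
For $d\in A_+$, the line bundle $P_d\ce\pi_i^*\cO_{\cX_i}(d)$ is independent of the chamber $\Gamma_i$ containing $d$. For $d,e\in A_+$, the isomorphism $\cO_\cU(d)\otimes\cO_\cU(e)\cong\cO_\cU(d+e)$ extends to a map
\[
P_d\otimes P_e\to P_{d+e},
\]
which is an isomorphism if $d$ and $e$ lie in a common chamber.
\end{lemma}
\begin{proof}
Suppose that $d\in\Gamma_h$, $e\in\Gamma_i$ and $d+e\in\Gamma_j$. Consider the rational map
\[
\pi_h^*\cO(d)\otimes\pi_i^*\cO(e)\dashrightarrow\pi_j^*\cO(d+e)
\]
defined over $\cU$. Since $\tX$ is normal, it is regular as soon as its $\ell$th tensor power is. For sufficiently divisible $\ell$, the source of that power is generated by $S_{\ell d}\otimes S_{\ell e}$. These generators map to elements of $S_{\ell(d+e)}$, which are regular sections of the target. So the map is regular. Taking $e=0$ gives mutually inverse maps between the candidates for $P_d$, and taking $h=i=j$ gives the last claim.
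\end{proof}

For a toric Cox ring and $d$ on a wall, the first claim reflects the fact that $P_d$ comes from the stack attached to that wall in \cite{BEF26}. Lemma~\ref{lem:P} is the only part of that functoriality which we need.

\begin{lemma}\label{lem:generate}
The line bundles $P_d^{-1}$ with $d\in A_+$ generate $\DCox$.
\end{lemma}
\begin{proof}
Fix a chamber $\Gamma_i$. If a quasi-coherent complex on $\cX_i$ receives no maps from shifts of the $\cO(-d)$ with $d\in A$, then its pullback to the quasi-affine variety $U_i$ has no cohomology, so it is zero. Hence these line bundles are compact generators, and they generate $\Perf(\cX_i)$ by \cite{Nee92}.

Given $d\in A$, choose $a$ in the interior of $\Gamma_i$ such that $d+a\in\Gamma_i$ and $S_a$ generates $\cO_{\cX_i}(a)$. The Koszul complex on a basis of $S_a$ is exact on $\cX_i$. It resolves $\cO(-d)$ by sums of the $\cO(-d-ja)$ with $j\geq1$, and these pull back to the $P_{d+ja}^{-1}$.
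\end{proof}

\section{Graded modules via multiplier ideals}\label{sec:multiplier}

We now realize $\Psi$ as a pushforward along a modification of $V$, where vanishing theorems are available. By Lemma~\ref{lem:P}, the sheaf $\cR\ce\bigoplus_{d\in A_+}P_d$ is an $A$-graded algebra on $\tX$, and it receives a graded homomorphism from $S$. Its relative spectrum $\cY$ therefore has a $G$-action and equivariant morphisms
\[
\tX\xleftarrow{\ q\ }\cY\xrightarrow{\ p\ }V.
\]

\begin{prop}\label{prop:Y}
The stack $\cY$ is integral and has rational singularities. The morphism $q$ is flat, and $p$ is proper and birational. For each chamber, $p^{-1}(U_i)\cong\tX\times_{\cX_i}U_i$.
\end{prop}
\begin{proof}
The algebra $\cR$ is a sum of line bundles, so $q$ is flat. The elements of $A$ in a given chamber form a finitely generated monoid on which $d\mapsto P_d$ is multiplicative, so $\cR$ is finitely generated. A local section of $P_d$ has a power in the image of $\cO_{\tX}\otimes S$, because $S_{\ell d}$ generates $P_{\ell d}$. Thus $\cY\to\tX\times V$ is finite, and $p$ is proper.

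Let $s\in S_a$ with $a$ in the interior of $\Gamma_i$. For each $d\in A$ we have $d+ja\in\Gamma_i$ for $j\gg0$. Hence
\[
\cR[s^{-1}]=\Bigl(\bigoplus_{d\in A}\pi_i^*\cO(d)\Bigr)[s^{-1}].
\]
The sets $\{s\neq0\}$ cover $U_i$, and this proves the last claim.

To describe the singularities, choose an \'etale chart $W\to\tX$ on which the $G$-torsor pulled back from $U_1\to\cX_1$ is trivial. Shrink it so that it has \'etale coordinates $t_1,\dots,t_n$ and each component of the complement of $\cU$ is one of the divisors $\{t_j=0\}$. The trivialization identifies $P_d|_W$ with a fractional ideal $t^{\varphi(d)}\cO_W$. By Lemma~\ref{lem:P}, the function $\varphi\colon A_+\to\ZZ^n$ is subadditive, and it is additive on each chamber. So
\[
Q\ce\{(u,d)\in\ZZ^n\times A_+\mid u\geq\varphi(d)\}
\]
is a finitely generated saturated submonoid of $\ZZ^n\times A$, and
\[
\cY\times_{\tX}W=W\times_{\mathbb A^n}\Spec\CC[Q].
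\]
The scheme $\Spec\CC[Q]$ is a disjoint union of normal toric varieties. Hence $\cY$ is normal and has rational singularities.

This description also shows that the open substack $\cU\times_{\cX_1}U_1$ is dense in $\cY$. It maps isomorphically onto an open subset of $V$. Therefore $\cY$ is integral and $p$ is birational.
\end{proof}

\begin{defn}
For $\cE\in D^b(\tX)$, set $\Psi(\cE)\ce p_*q^*\cE\in D(S)$, graded by the action of $G$.
\end{defn}

Since $q$ is affine, there are isomorphisms, natural in $\cE$,
\begin{equation}\label{eq:Psi}
H^j(\Psi\cE)_e\cong
\begin{cases}
\Hom(P_e^{-1},\cE[j])&\text{if } e\in A_+,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The last claim of Proposition~\ref{prop:Y} identifies the complex of sheaves that $\Psi(\cE)$ defines on each chamber:
\begin{equation}\label{eq:restrict}
\Psi(\cE)|_{\cX_i}\cong\pi_{i*}\cE.
\end{equation}

Next we recall multiplier ideals; see \cite[Chapters 9 and 11]{Laz04}. Let $d\in A_+$. Choose $\ell$ so divisible that $S_{\ell d}$ generates the ring $\bigoplus_{j\geq0}S_{j\ell d}$ and the line bundle $P_{\ell d}$. Let $\fa\subseteq S$ be the ideal generated by $S_{\ell d}$. Take a $G$-equivariant log resolution $\mu\colon V'\to V$ of $\fa$, and write $\fa\cO_{V'}=\cO_{V'}(-E)$. Then
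\[
\cJ_d\ce H^0\bigl(V',\cO_{V'}(K_{V'/V}-\lfloor E/\ell\rfloor)\bigr)
\]
is a homogeneous ideal of $S$, independent of $\ell$ and $\mu$. The divisor $-E/\ell$ is $\mu$-nef and $\mu$ is birational. So relative Kawamata--Viehweg vanishing \cite[Theorem 1-2-3]{KMM87} gives \defi{local vanishing}:
\begin{equation}\label{eq:local}
H^j\bigl(V',\cO_{V'}(K_{V'/V}-\lfloor E/\ell\rfloor)\bigr)=0\qquad\text{for }j>0.
\end{equation}

All three main theorems rest on the following computation.

\begin{theorem}\label{thm:key}
For every $d\in A_+$ there is an isomorphism $\Psi(P_d^{-1})\cong\cJ_d^\vee(-d)$ in $D(S)$.
\end{theorem}
\begin{proof}
All constructions in this proof are $G$-equivariant, and $(-d)$ denotes the shift of grading.

Multiplication $P_d\otimes\cR\to\cR$ is injective and raises degrees by $d$. Its image is therefore the ideal of an effective Cartier divisor $F$ on $\cY$, and
\[
q^*P_d^{-1}\cong\cO_\cY(F)(-d).
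\]
Since $S_{\ell d}$ generates $P_{\ell d}=P_d^{\otimes\ell}$, we have $\fa\cO_\cY=\cO_\cY(-\ell F)$. It remains to show that $p_*\cO_\cY(F)\cong\cJ_d^\vee$.

Let $\rho\colon\cV'\to V'$ be the stack of $\ell$th roots along the components of $E$. It is smooth, it carries a Cartier divisor $F'$ with $\ell F'=\rho^*E$, and
\[
\rho_*\cO_{\cV'}(F')=\cO_{V'}(\lfloor E/\ell\rfloor).
\]
Let $\cW$ be a resolution of the component of $\cY\times_V\cV'$ that dominates $V$. The pullbacks of $F$ and $F'$ to $\cW$ are equal, because $\ell$ times either one is the divisor cut out by $\fa$. Lemma~\ref{lem:rational} applies to $\cW\to\cV'$, and by Proposition~\ref{prop:Y} it applies to $\cW\to\cY$. The projection formula now gives
\[
p_*\cO_\cY(F)\cong\mu_*\rho_*\cO_{\cV'}(F')\cong\mu_*\cO_{V'}(\lfloor E/\ell\rfloor).
\]
Since $V$ is Gorenstein, $\mu^!\cO_V=\cO_{V'}(K_{V'/V})$. By Grothendieck duality,
\[
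\mu_*\cO_{V'}(\lfloor E/\ell\rfloor)\cong\bigl(\mu_*\cO_{V'}(K_{V'/V}-\lfloor E/\ell\rfloor)\bigr)^\vee,
\]
and the right side is $\cJ_d^\vee$ by \eqref{eq:local}.
\end{proof}

\section{The Bondal--Thomsen collection}\label{sec:exceptional}

As in Definition~\ref{def:intro}, set $\Theta\ce\{d\in A_+\mid\cJ_d=S\}$. Under \eqref{eq:Psi}, the identity of $P_d^{-1}$ corresponds to a nonzero morphism
\[
\eta_d\colon S(-d)\to\Psi(P_d^{-1}).
\]
In degree $e$, it sends $s\in S_{e-d}$ to the map $P_e^{-1}\to P_d^{-1}$ that is multiplication by $s$ over $\cU$. The next corollary says that $\Theta$ is the largest set of degrees for which the Cox ring computes all incoming morphisms.

\begin{cor}\label{cor:criterion}
For $d\in A_+$, the following are equivalent:
\begin{enumerate}
\item $d\in\Theta$;
\item $\eta_d$ is an isomorphism;
\item $S_{e-d}\to\RHom(P_e^{-1},P_d^{-1})$ is a quasi-isomorphism for all $e\in A_+$.
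\end{enumerate}
\end{cor}
\begin{proof}
The source and target of $\eta_d$ vanish in degrees outside $A_+$, so (2) and (3) are equivalent by \eqref{eq:Psi}. If $\cJ_d=S$, then Theorem~\ref{thm:key} identifies $\eta_d$ with a nonzero endomorphism of $S(-d)$ of degree zero, which is invertible. Conversely, if $\eta_d$ is invertible, then $\cJ_d^\vee\cong S$ and so $\cJ_d\cong S$ as graded modules. Then $\cJ_d$ contains a nonzero element of degree zero, which is a unit.
\end{proof}

We prove Theorem~\ref{thm:A} for an arbitrary klt graded ring.

\begin{thmA}
Let $S$ be a klt graded ring.
\begin{enumerate}
\item For all $d,e\in A_+$ and $j\in\ZZ$, we have $\Hom(P_e^{-1},P_d^{-1}[j])\cong\Ext^j_S(\cJ_d,S)_{e-d}$.
\item The set $\Theta$ is finite and contains $0$. The Bondal--Thomsen collection is strong and exceptional, with $\Hom(P_e^{-1},P_d^{-1})=S_{e-d}$.
\item For $d\in\Theta$ and every chamber $i$, we have $\pi_{i*}P_d^{-1}\cong\cO_{\cX_i}(-d)$.
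\end{enumerate}
\end{thmA}
\begin{proof}
Part (1) follows from Theorem~\ref{thm:key} and \eqref{eq:Psi}. Part (3) follows from Theorem~\ref{thm:key} and \eqref{eq:restrict}.

For (2), we have $0\in\Theta$ because $V$ is klt. Let $E_0$ be the divisor over the vertex of $V$ obtained by the weighted blow-up for the $\ZZ$-grading $|\cdot|$. There is a constant $c>0$ with $\ord_{E_0}(s)=c\,|\deg s|$ for all nonzero homogeneous $s$. Compute $\cJ_d$ on a log resolution on which $E_0$ appears. If $1\in\cJ_d$, then $\lfloor c\,|d|\rfloor$ is at most the discrepancy of $E_0$. So $|d|$ is bounded on $\Theta$. Since $|\cdot|$ is positive on $\Eff\setminus\{0\}$, the set $\Theta$ is finite.

For $d,e\in\Theta$, Corollary~\ref{cor:criterion} gives $\RHom(P_e^{-1},P_d^{-1})=S_{e-d}$, concentrated in cohomological degree zero. This is $\CC$ if $d=e$, and it vanishes if $d\neq e$ and $|e|\leq|d|$. Any ordering of $\Theta$ along which $|d|$ weakly decreases therefore gives a strong exceptional collection.
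\end{proof}

\begin{remark}
The same argument computes the transforms of the line bundles outside the collection. For every $d\in A_+$, the complex $\pi_{i*}P_d^{-1}$ is the derived dual of the sheaf $\cJ_d(d)|_{\cX_i}$.
\end{remark}

\begin{example}\label{ex:toric}
Let $S=\CC[x_1,\dots,x_N]$ with homogeneous variables. The ideal generated by $S_{\ell d}$ is monomial. For sufficiently divisible $\ell$, its Newton polyhedron is $\ell$ times
\[
\Bigl\{u\in\RR_{\geq0}^N\Bigm|\sum_j u_j\deg(x_j)=d\text{ in }A_\RR\Bigr\}+\RR^N_{\geq0}.
\]
By Howald's theorem \cite{How01}, $1\in\cJ_d$ if and only if $(1,\dots,1)$ is in the interior of this polyhedron. That happens exactly when $d$ lies over $\sum_j[0,1)\deg(x_j)$. We recover the toric Bondal--Thomsen collection, which is indexed by the classes $-d$ in \cite{BBB25}.
\end{example}

\begin{example}\label{ex:box}
Let $X$ be a smooth Fano variety whose effective cone is spanned by a basis $L_1,\dots,L_r$ of $\Pic(X)$ consisting of nef classes. Smooth Fano varieties of Picard number one and flag varieties are of this kind. Write $-K_X=\sum\kappa_jL_j$.

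There is a single chamber, so $\tX=X$ and $\DCox(X)=D^b(X)$. The space $\cY$ is the total space of $\bigoplus L_j^{-1}$. Let $Y_1,\dots,Y_r$ be its coordinate divisors, so that $\cO(Y_j)=q^*L_j^{-1}$ and $\omega_\cY(\sum Y_j)\cong q^*\omega_X$. The divisor $K_{\cY/V}$ is supported on the $Y_j$, which are independent in $\Pic(\cY)$. Hence $K_{\cY/V}=\sum(\kappa_j-1)Y_j$. For $d=\sum d_jL_j$, the divisor $F$ in the proof of Theorem~\ref{thm:key} is $\sum d_jY_j$. Therefore
\[
\cJ_d=\bigoplus_{e_j>d_j-\kappa_j\text{ for all }j}S_e
\qquad\text{and}\qquad
\Theta=\{d\mid 0\leq d_j<\kappa_j\text{ for all }j\}.
\]
For the quadric of Example~\ref{ex:quadric}, $\Theta=\{0,1,2\}$ and $\cJ_3=\fm$.
\end{example}

\begin{example}\label{ex:dP5}
Let $X$ be the quintic del Pezzo surface. Its chamber stacks are the smooth surfaces obtained by contracting disjoint $(-1)$-curves. So $X$ is a roof, $\DCox(X)=D^b(X)$, and $P_e$ is the nef part of the Zariski decomposition of $e$.

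Let $f$ be the fiber class of one of the five conic bundles on $X$. Since $-K_X-f$ is nef and big, $P_e-f$ has no higher cohomology. Since $|f|$ has no base points, every section of $e-f$ vanishes on the fixed part of $e$, so $H^0(P_e-f)=S_{e-f}$. By Corollary~\ref{cor:criterion}, $\Theta$ contains $0$ and the five conic classes.

It has at most seven elements, because $K_0(X)$ has rank seven. A seventh would be invariant under $\operatorname{Aut}(X)=\mathfrak S_5$, hence equal to $-jK_X$ with $j\geq1$. This is impossible because $H^2(X,jK_X)\neq0$. So $\Theta$ has exactly six elements and is not full.
\end{example}

\section{Generation and the singularity category}\label{sec:generation}

We now determine the subcategory $\langle\Theta\rangle$. The point is that when $d\notin\Theta$, the dual of $\eta_d$ takes values in the maximal ideal. This prevents $d$ from being the lowest degree of a perfect complex of the form $\Psi(\cE)$.

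\begin{lemma}\label{lem:lowest}
Let $\cE\in D^b(\tX)$. If $\Psi(\cE)$ is perfect and nonzero, then $\RHom(P_d^{-1},\cE)\neq0$ for some $d\in\Theta$.
\end{lemma}
\begin{proof}
Represent $\Psi(\cE)$ by a bounded complex $C$ of finitely generated graded free modules whose differentials have entries in $\fm$. Choose homogeneous bases, and let $b$ be a basis element whose degree $d$ has $|d|$ as small as possible. After shifting $\cE$, assume that $b\in C^0$.

The complex $\fm C$ is zero in degree $d$. So $b$ is a cycle and is not a boundary. By \eqref{eq:Psi}, we have $d\in A_+$, and $b$ corresponds to a nonzero morphism $g\colon P_d^{-1}\to\cE$. It remains to show that $d\in\Theta$.

Let $\beta\colon S(-d)\to C$ be the morphism given by $b$. The composite
\[
C^\vee\xrightarrow{\ \beta^\vee\ }S(d)\longrightarrow(S/\fm)(d)
\]
sends the dual basis element $b^*$ to $1$. Since $C^\vee$ is a bounded complex of free modules with differentials in $\fm$, this composite is nonzero in $D(S)$.

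By the naturality of \eqref{eq:Psi}, $\beta=\Psi(g)\circ\eta_d$. Hence $\beta^\vee$ factors through $\eta_d^\vee$. By Theorem~\ref{thm:key} and biduality, $\eta_d^\vee$ is a homomorphism of graded modules $\cJ_d(d)\to S(d)$. Its composite with $S(d)\to(S/\fm)(d)$ must be nonzero. Thus $\cJ_d$ contains a nonzero element of degree zero, and $\cJ_d=S$.
\end{proof}

\begin{thmB}
Let $S$ be a klt graded ring. There is a semiorthogonal decomposition $\DCox=\langle\cK,\langle\Theta\rangle\rangle$, and $\langle\Theta\rangle$ is exactly the kernel of the functor $\DCox\to\Dsg(S)$ induced by $\Psi$. In particular, the Bondal--Thomsen collection is full if and only if every ideal $\cJ_d$ has finite projective dimension.
\end{thmB}
\begin{proof}
The stack $\tX$ is smooth and proper, so the finite exceptional collection of Theorem~\ref{thm:A} generates an admissible subcategory of $D^b(\tX)$, and hence of $\DCox$. This gives the decomposition, with
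\[
\cK=\{\cE\in\DCox\mid\RHom(P_d^{-1},\cE)=0\text{ for all }d\in\Theta\}.
\]
By Corollary~\ref{cor:criterion}, $\Psi$ sends $\langle\Theta\rangle$ to perfect complexes.

Conversely, let $\cE\in\DCox$ with $\Psi(\cE)$ perfect. Take the triangle $\cE'\to\cE\to\cE''$ with $\cE'\in\langle\Theta\rangle$ and $\cE''\in\cK$. Then $\Psi(\cE'')$ is perfect, so it is zero by Lemma~\ref{lem:lowest}. By \eqref{eq:Psi}, $\RHom(P_e^{-1},\cE'')=0$ for all $e\in A_+$. Lemma~\ref{lem:generate} now gives $\cE''=0$, so $\cE\in\langle\Theta\rangle$.

Finally, by Lemma~\ref{lem:generate} the collection is full if and only if every $P_d^{-1}$ lies in $\langle\Theta\rangle$. By Theorem~\ref{thm:key}, this means that every $\cJ_d^\vee$ is perfect, or equivalently that every $\cJ_d$ is.
\end{proof}

In the toric case we recover the results of \cite{BBB25,FH23,HHL24} mentioned in the introduction, without having used them.

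\begin{cor}\label{cor:polynomial}
If the klt graded ring $S$ is a polynomial ring, then the Bondal--Thomsen collection is a full strong exceptional collection in $\DCox$. Moreover, the line bundles $\cO_{\cX_i}(-d)$ with $d\in\Theta$ generate $D^b(\cX_i)$ for every $i$.
\end{cor}
\begin{proof}
The first claim follows from Theorems~\ref{thm:A} and~\ref{thm:B} and Hilbert's syzygy theorem. For the second, apply $\pi_{i*}$ and use Theorem~\ref{thm:A}(3) together with $\pi_{i*}\pi_i^*\cong\operatorname{id}$.
\end{proof}

\section{A characterization of toric varieties}\label{sec:toric}

This section deduces Theorem~\ref{thm:C} by applying $\Psi$ to a point. Write $A=T\oplus\Lambda$ with $T$ finite and $\Lambda\cong\ZZ^r$, and let
\[
R\ce\CC[\Eff\cap\Lambda].
\]
This is a normal toric ring of dimension $r$. It is therefore Cohen--Macaulay with rational singularities. Let $\fn\subseteq R$ be the maximal ideal spanned by the nonconstant monomials. Fix a point $x\in V$ lying over $\cU$, and make $R$ an $S$-algebra by
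\begin{equation}\label{eq:orbit}
S\to R,\qquad s\mapsto s(x)\chi^{\bar d}\quad\text{for }s\in S_d,
\end{equation}
where $\bar d$ is the component of $d$ in $\Lambda$.

\begin{prop}\label{prop:orbit}
If the Bondal--Thomsen collection is full, then $\Psi(\cE)$ is perfect for every $\cE\in D^b(\tX)$. In particular, $R$ is a finitely generated $S$-module of finite projective dimension.
\end{prop}
\begin{proof}
The subcategory $\DCox=\langle\Theta\rangle$ is admissible in $D^b(\tX)$. So there is a triangle $\cE'\to\cE\to\cE''$ with $\cE'\in\langle\Theta\rangle$ and with $\cE''$ right orthogonal to $\DCox$. By \eqref{eq:Psi}, $\Psi(\cE'')=0$. Hence $\Psi(\cE)\cong\Psi(\cE')$ is perfect.

The point $x$ defines a finite morphism $\iota\colon\Spec\CC\to\tX$ with image in $\cU$. Then
\[
\Psi(\iota_*\CC)=\bigoplus_{d\in A_+}\iota^*P_d=\CC[A_+],
\]
where $s\in S_d$ acts by $s(x)\chi^d$. Now forget the grading. The ring $\CC[A_+]=\CC[T]\otimes R$ is a product of copies of $R$ indexed by the characters of $T$. The factor of the trivial character is the $S$-algebra \eqref{eq:orbit}. It is a direct summand of a perfect $S$-module, so it is perfect.
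\end{proof}

\begin{thmC}
Let $X$ be of Fano type with class group $T\oplus\ZZ^r$, and let $m\geq r$. Then $X$ is toric if and only if $\Theta^{(m)}$ is full in $\DCox^{(m)}(X)$. If the effective cone is spanned by a basis of $\ZZ^r$, the same holds for every $m\geq1$.
\end{thmC}
\begin{proof}
Let $S$ be the Cox ring of $X$, viewed as a klt graded ring with $A=T\oplus\Lambda$ and $\Lambda=\frac1m\ZZ^r$. If $X$ is toric, then $S$ is a polynomial ring, and $\Theta^{(m)}$ is full by Corollary~\ref{cor:polynomial}.

Conversely, suppose that $\Theta^{(m)}$ is full. We claim that $S/\fm$ has finite projective dimension over $S_\fm$. By Proposition~\ref{prop:orbit}, $R$ is a finite $S$-algebra of finite projective dimension. The map $S\to R$ respects the positive $\ZZ$-gradings, so $\fn$ is the only prime over $\fm$. Thus $R_\fn=R_\fm$ has finite projective dimension over $S_\fm$. If $I\subseteq R_\fn$ is generated by a system of parameters, then the Koszul complex resolves $R_\fn/I$, because $R_\fn$ is Cohen--Macaulay. So $R_\fn/I$ also has finite projective dimension over $S_\fm$. It suffices to find such an $I$ that contains the image of $\fm$, since $R_\fn/I$ is then a nonzero direct sum of copies of $S/\fm$.

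If the effective cone is spanned by a basis of $\ZZ^r$, then $R$ is a polynomial ring and we take $I=\fn R_\fn$.

Otherwise $m\geq r$. A nonzero homogeneous element of $\fm$ has degree $d\in\Cl(X)$ with $\bar d\neq0$. It maps to a scalar multiple of $\chi^{\bar d}=(\chi^{\bar d/m})^m$, so the image of $\fm$ lies in $\fn^m\subseteq\fn^r$. Let $I$ be a minimal reduction of $\fn R_\fn$. It is generated by a system of parameters, and $\fn^rR_\fn$ lies in the integral closure of $I^r$. The Brian\c con--Skoda theorem of Lipman and Teissier \cite{LT81} says that, in an $r$-dimensional local ring with rational singularities, the integral closure of $I^r$ is contained in $I$. Hence $I$ contains the image of $\fm$, which proves the claim.

By the Auslander--Buchsbaum--Serre theorem, $S_\fm$ is regular. Since $S$ is positively graded, it is a polynomial ring on homogeneous generators. For an ample class $a$, the ring $\bigoplus_{j\geq0}S_{ja}$ is then a normal semigroup ring, and $X=\Proj\bigoplus_{j\geq0}S_{ja}$ is toric.
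\end{proof}

\begin{example}
Let $X$ be the blow-up of $\PP^2$ at three collinear points. It is a weak del Pezzo surface, so it is of Fano type. It is not toric, because the strict transform of the line is a negative curve meeting three other negative curves. These four curves span the effective cone and form a basis of $\Pic(X)$. By Theorem~\ref{thm:C}, the Bondal--Thomsen collection is not full in $\DCox(X)$. For three noncollinear points the surface is toric, and the collection is full.
\end{example}

\begin{remark}\label{rem:open}
For $m=1$ and an arbitrary effective cone, Theorem~\ref{thm:B} still gives a necessary and sufficient condition for fullness. We have not shown that this condition forces $X$ to be toric, and we know no non-toric variety of Fano type that satisfies it. The proof above does not decide the question, because $R$ may then be singular and the image of $\fm$ need not lie in a parameter ideal.
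\end{remark}

\end{document}
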